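\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{A note on resolvable $2$-designs in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Complete sets of mutually unbiased bases and Hadamard matrices are both resolvable $2$-designs with the fewest possible parallel classes, and both are known only in special dimensions.
We come within a small explicit factor of this minimum in every large dimension.
First, we construct weighted projective $2$-designs from $(2+o(1))d$ orthonormal bases of $\mathbb{C}^d$ and from $(8+o(1))d$ orthonormal bases of $\mathbb{H}^d$.
The former improves on a construction of McConnell and Gross for even $d$.
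Next, we show that $(\frac32+o(1))d$ bases suffice for $\mathbb{R}^d$ when $d$ is even, and $(2+o(1))d$ suffice when $d$ is odd.
Hence the minimum number of bases has order $d$ in all three cases.
Finally, we prove that the design formulation of the Hadamard conjecture holds with multiplicity four: a $2$-$(4n-1,2n-1,4(n-1))$ design exists for every sufficiently large $n$.
\end{abstract}

\section{Introduction}

Take $\mathbb{F}\in\{\mathbb{R},\mathbb{C},\mathbb{H}\}$ and $d\geq2$, and write $m:=\frac12\dim_{\mathbb{R}}\mathbb{F}$.
We give $\mathbb{F}^d$ the inner product $\langle x,y\rangle=\sum_k\overline{x}_ky_k$, with scalars acting on the right, and $\sigma$ denotes the invariant probability measure on its unit sphere.
A finite family of unit vectors $x_i$, together with weights $w_i\geq0$ that sum to $1$, is a \textbf{weighted projective $2$-design} if either of the following conditions holds:

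\begin{proposition}[see~\cite{Hoggar:82,Waldron:18}]
\label{prop.equiv}
For such vectors and weights, the following are equivalent:
\begin{itemize}
\item[(a)]
$\sum_iw_i(x_i^*Ax_i)^2=\int(x^*Ax)^2\,d\sigma(x)$ for every Hermitian $A\in\mathbb{F}^{d\times d}$.
\item[(b)]
$\sum_iw_i|\langle x_i,\xi\rangle|^4$ takes the same value at every unit vector $\xi\in\mathbb{F}^d$.
\end{itemize}
\end{proposition}

We call the design \textbf{resolvable} if its vectors can be partitioned into orthonormal bases in such a way that the weight is constant on each basis.
Let $r_{\mathbb{F}}(d)$ denote the least number of bases in a resolvable weighted projective $2$-design for $\mathbb{F}^d$.
By Proposition~\ref{prop.equiv}(a), the matrices $x_ix_i^*$ span the real space of Hermitian matrices, which has dimension $d+md(d-1)$.
The matrices from each basis sum to the identity, and so
\begin{equation}
\label{eq.lower}
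r_{\mathbb{F}}(d)\geq md+1.
\end{equation}
Equality is achieved by a \textit{complete set of mutually unbiased bases}.
Such sets are known for $\mathbb{C}^d$ when $d$ is a prime power~\cite{WoottersF:89}, for $\mathbb{R}^d$ when $d$ is a power of $4$~\cite{CameronS:73}, and for $\mathbb{H}^d$ when $d$ is one of infinitely many powers of $2$~\cite{Kantor:95}.
In other dimensions, unbiased bases can be very scarce.
For example, $\mathbb{R}^d$ does not even contain two of them when $d$ is odd~\cite{BoykinSTW:05}.

Roy and Scott~\cite{RoyS:07} introduced resolvable designs as a substitute, and they showed that these describe optimal collections of orthogonal measurements for quantum state determination.
They proved that $r_{\mathbb{C}}(d)\leq kd+2$ whenever $kd+1$ is a prime power, and that $r_{\mathbb{C}}(d)=O(d^2)$ in general.
McConnell and Gross~\cite{McConnellG:08} then established $r_{\mathbb{C}}(d)=O(d)$, using roughly $2d$ bases for odd $d$ and roughly $3d$ bases for even $d$.
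Restricting scalars converts their result into a linear bound for even-dimensional real spaces.
We are not aware of a linear bound that covers all odd-dimensional real spaces or all quaternionic spaces.
The difficulty lies in resolvability.
A weighted design in a convenient dimension may be projected onto any subspace to obtain another weighted design, but the projection destroys orthogonality.

The same question has a classical combinatorial form.
For even $v\geq4$, let $r(v)$ denote the least number of parallel classes in a resolvable $2$-design with $v$ points and blocks of size $v/2$, where repeated blocks are allowed.
The counterpart of \eqref{eq.lower} is Bose's inequality~\cite{Bose:42}
\begin{equation}
\label{eq.bose}
r(v)\geq v-1,
\end{equation}
in which equality holds if and only if there is a Hadamard matrix of order $v$.
Thus, the Hadamard conjecture asserts equality whenever $4$ divides $v$.
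Seberry~\cite{Seberry:76} proved equality when $v$ is divisible by a sufficiently large power of $2$, depending on its odd part.
For arbitrary $v$, the existence theorem of Kuperberg, Lovett, and Peled~\cite{KuperbergLP:17} gives a polynomial bound.
These designs also arise in statistics as optimal supersaturated designs~\cite{Nguyen:96,BulutogluC:04}.

We construct resolvable designs that come within small explicit factors of \eqref{eq.lower} and \eqref{eq.bose}.
Section~2 treats $\mathbb{C}^d$ and $\mathbb{H}^d$, where the factors are asymptotically $2$ and $4$.
Section~3 treats $\mathbb{R}^d$, where the factor is asymptotically $3$ for even $d$ and $4$ for odd $d$.
Together, these results determine the order of growth
\[
r_{\mathbb{F}}(d)=\Theta(d)
\qquad
\text{for each }
\mathbb{F}\in\{\mathbb{R},\mathbb{C},\mathbb{H}\}.
\]
Section~4 shows that $r(v)\leq4(v-1)$ for every large multiple $v$ of $4$, and that $r(v)\leq 8(v-1)$ for every large even $v$.
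We do not determine the optimal constant in any of these settings.
In particular, we do not decide whether $r_{\mathbb{C}}(d)=(1+o(1))d$, and we construct no new Hadamard matrices.

\section{The complex and quaternionic settings}

Given an orthonormal basis $B$ for $\mathbb{F}^d$, define
\[
\Phi_B(\xi):=\sum_{x\in B}|\langle x,\xi\rangle|^4.
\]
By Proposition~\ref{prop.equiv}(b), a family of bases forms a resolvable design as soon as some nontrivial nonnegative combination of the functions $\Phi_B$ is constant on the unit sphere.
We use this criterion to obtain the following:

\begin{theorem}\
\label{thm.CH}
\begin{itemize}
\item[(a)]
$r_{\mathbb{C}}(d)\leq 2p+1$ for every odd prime $p\geq d$.
\item[(b)]
$r_{\mathbb{H}}(d)\leq 4p+1$ for every prime $p\geq 2d$.
\end{itemize}
\end{theorem}

The least prime exceeding $x$ is $x+O(x^{0.525})$~\cite{BakerHP:01}, and so we have:

\begin{corollary}
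$r_{\mathbb{C}}(d)\leq 2d+O(d^{0.525})$ and $r_{\mathbb{H}}(d)\leq 8d+O(d^{0.525})$.
\end{corollary}

As in~\cite{RoyS:07,McConnellG:08}, we combine the standard basis with bases whose entries have constant modulus.
We use the familiar quadratic phases of~\cite{WoottersF:89}, with a prime modulus that is unrelated to $d$, following~\cite{McConnellG:08}.
A Fourier basis for $\mathbb{C}^d$ detects additive relations among indices only modulo $d$.
We remove the resulting wraparound by sampling the frequencies more finely.
The proof rests on two lemmas, both of which will be used again in Section~3.

Write $e(t):=\exp(2\pi\mathrm{i}t)$.
Given a set $K$ of $n$ consecutive integers, an integer $M\geq2n$, and an odd prime $p\geq n$, define $z(a,b)\in\mathbb{C}^K$ by
\begin{equation}
\label{eq.chirp}
z(a,b)_k:=e\bigg(\frac{ak}{M}+\frac{bk^2}{p}\bigg),
\qquad
0\leq a<M,
\quad
0\leq b<p.
\end{equation}
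We regard $z=z(a,b)$ as a random vector by drawing $(a,b)$ uniformly.
For comparison, let $u\in\mathbb{C}^K$ have independent entries that are uniform on the unit circle.
A monomial has \textbf{bidegree} $(s,t)$ if it is a product of $s$ coordinates and $t$ conjugated coordinates.

\begin{lemma}
\label{lem.chirp}
$\mathbb{E}f(z)=\mathbb{E}f(u)$ for every monomial $f$ of bidegree $(1,1)$ or $(2,2)$.
\end{lemma}

\begin{proof}
For $k\neq\ell$, we have $0<|k-\ell|<M$, and so averaging over $a$ gives $\mathbb{E}z_k\overline{z}_\ell=0$.
This settles bidegree $(1,1)$.

Next, suppose $\mathbb{E}z_iz_j\overline{z}_k\overline{z}_\ell\neq0$.
Averaging over $a$ shows that $M$ divides $i+j-k-\ell$.
This integer has absolute value at most $2n-2$, and so $i+j=k+\ell$.
Averaging over $b$ then shows that $p$ divides
\[
i^2+j^2-k^2-\ell^2=2(i-k)(i-\ell).
\]
Since $p$ is odd and $|i-k|,|i-\ell|<p$, we conclude that $(i,j)$ equals $(k,\ell)$ or $(\ell,k)$.
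In that case, both expectations equal $1$, and in every other case, both vanish.
\end{proof}

\begin{lemma}
\label{lem.fourth}
Let $Y_1,\ldots,Y_n$ be independent, bounded, symmetric random elements of $\mathbb{F}\cong\mathbb{R}^{2m}$ such that $Y_k$ has real covariance matrix $\frac{\rho_k}{2m}I$, with $\sum_k\rho_k=1$.
Then
\[
\mathbb{E}\Big|\sum_kY_k\Big|^4
=\Big(1+\frac1m\Big)+\sum_k\bigg(\mathbb{E}|Y_k|^4-\Big(1+\frac1m\Big)\rho_k^2\bigg).
\]
\end{lemma}

\begin{proof}
Expand $|\sum_kY_k|^4=(\sum_{k,\ell}Y_k\cdot Y_\ell)^2$ in terms of the real dot product.
By symmetry and independence, a term has mean zero if some index appears in it an odd number of times.
What remains is
\[
\sum_k\mathbb{E}|Y_k|^4+\sum_{k\neq\ell}\Big(\rho_k\rho_\ell+2\,\mathbb{E}(Y_k\cdot Y_\ell)^2\Big).
\]
Now apply $\mathbb{E}(Y_k\cdot Y_\ell)^2=\frac{\rho_k\rho_\ell}{2m}$ for $k\neq\ell$, along with $\sum_{k\neq\ell}\rho_k\rho_\ell=1-\sum_k\rho_k^2$.
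\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.CH}]
Index coordinates by $0,\ldots,d-1$, let $E$ denote the standard basis, and fix a unit vector $\xi$.

For (a), take $K=\{0,\ldots,d-1\}$ and $M=2d$ in \eqref{eq.chirp}, and put $x(a,b):=d^{-1/2}z(a,b)$.
Replacing $a$ with $a+2t$ multiplies the $k$th coordinate by $e(tk/d)$.
Thus, fixing $b$ and the parity of $a$ determines an orthonormal basis.
Let $\mathcal{B}$ denote the resulting family of $2p$ bases.
The polynomial $|\langle z,\xi\rangle|^4$ has bidegree $(2,2)$, so we may replace $z$ with $u$ by Lemma~\ref{lem.chirp}.
Lemma~\ref{lem.fourth} with $Y_k=\overline{u}_k\xi_k$ then gives
\begin{equation}
\label{eq.C}
\frac{d}{|\mathcal{B}|}\sum_{B\in\mathcal{B}}\Phi_B(\xi)
=\mathbb{E}|\langle z,\xi\rangle|^4
=2-\sum_k|\xi_k|^4
=2-\Phi_E(\xi).
\end{equation}
Hence $\mathcal{B}$ and $E$ together form a resolvable design.

For (b), take $K=\{0,\ldots,2d-1\}$ and $M=4d$.
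Define the real-linear map $L\colon\mathbb{C}^{2d}\to\mathbb{H}^d$ by
\[
(Ly)_k:=\frac{y_k+\mathrm{j}\,y_{k+d}}{\sqrt2},
\]
and put $x(a,b):=d^{-1/2}Lz(a,b)$.
Every coordinate of this vector has modulus $d^{-1/2}$.
Replacing $a$ with $a+4t$ multiplies both $z_k$ and $z_{k+d}$ by $e(tk/d)$, and so it multiplies $x(a,b)_k$ on the right by $e(tk/d)$.
It follows that
\[
\langle x(a,b),x(a+4t,b)\rangle
=\frac1d\sum_{k=0}^{d-1}e(tk/d)
=0
\]
unless $d$ divides $t$.
Fixing $b$ and the residue of $a$ modulo $4$ therefore determines an orthonormal basis for $\mathbb{H}^d$, and we obtain a family $\mathcal{B}$ of $4p$ bases.

For $\lambda\in\mathbb{C}$, we have $L(\lambda y)=(Ly)\lambda$.
The real quadratic form $y\mapsto|\langle Ly,\xi\rangle|^2$ is thus invariant under multiplication by unimodular complex scalars.
This means it has bidegree $(1,1)$, and its square has bidegree $(2,2)$, so Lemma~\ref{lem.chirp} again allows us to replace $z$ with $u$.
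The coordinates of $Lu$ are independent, symmetric unit quaternions with covariance matrix $\frac14I$.
Lemma~\ref{lem.fourth} with $Y_k=\overline{(Lu)_k}\,\xi_k$ now gives
\begin{equation}
\label{eq.H}
\frac{2d}{|\mathcal{B}|}\sum_{B\in\mathcal{B}}\Phi_B(\xi)
=2\,\mathbb{E}|\langle Lz,\xi\rangle|^4
=3-\sum_k|\xi_k|^4
=3-\Phi_E(\xi),
\end{equation}
which proves (b).
\end{proof}

\section{The real setting}

A real basis whose entries have constant modulus is a scaled Hadamard matrix, so the previous construction has no direct real analog for most $d$.
Instead, we group the coordinates in pairs and ask each pair to have the same norm.
When $d$ is odd, one coordinate is left over, and it produces monomials of odd degree that must also be averaged out.

\begin{theorem}
\label{thm.R}
Let $p\geq\lfloor d/2\rfloor$ be an odd prime.
\begin{itemize}
\item[(a)]
If $d$ is even, then $r_{\mathbb{R}}(d)\leq 3p+2$.
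\item[(b)]
If $d$ is odd, then $r_{\mathbb{R}}(d)\leq 4p+2$.
\end{itemize}
\end{theorem}

Adjoining the negatives of all vectors makes every odd polynomial average to zero.
On the sphere, every even polynomial of degree at most $4$ agrees with a quartic form, and quartic forms are spanned by the functions $(x^*Ax)^2$.
Theorem~\ref{thm.R} therefore has the following geometric consequence:

\begin{corollary}
The unit sphere in $\mathbb{R}^d$ has a positive cubature rule of degree $5$ that is a convex combination of the uniform measures on the vertices of at most $2d+O(d^{0.525})$ regular cross-polytopes.
For even $d$, the coefficient $2$ may be replaced with $\frac32$.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm.R}]
Put $n:=\lfloor d/2\rfloor$.
For a set $K$ of $n$ consecutive integers, identify $\mathbb{R}^d$ with $\mathbb{C}^K$ or $\mathbb{R}\oplus\mathbb{C}^K$ according to the parity of $d$, using the real part of the complex inner product.
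Write a unit vector as $\xi=(\eta,\zeta)$ with $\zeta\in\mathbb{C}^K$, where we set $\eta=0$ if $d$ is even.
In each case, we construct a family $\mathcal{B}$ of orthonormal bases such that
\begin{equation}
\label{eq.goal}
\frac{d}{|\mathcal{B}|}\sum_{B\in\mathcal{B}}\Phi_B(\xi)
=\mathbb{E}\Big(\eta+\sqrt2\operatorname{Re}\langle u,\zeta\rangle\Big)^4.
\end{equation}

\textbf{Case I:} $d=2n$.
Take $K=\{0,\ldots,n-1\}$ and $M=d$ in \eqref{eq.chirp}, and define
\[
x(a,b,c):=\sqrt{\frac2d}\cdot e\Big(\frac c6+\frac{a}{2d}\Big)\cdot z(a,b),
\qquad
c\in\{0,1,2\}.
\]
For $a'=a+t$ with $0<t<d$, the real inner product between $x(a,b,c)$ and $x(a',b,c)$ is
\[
\frac2d\sum_{k=0}^{n-1}\cos\frac{2\pi t(k+\frac12)}{d}
=\frac1d\sum_{k=-n}^{n-1}e\bigg(\frac{t(k+\frac12)}{d}\bigg)
=0.
\]
Each pair $(b,c)$ thus determines an orthonormal basis, for a total of $3p$.
The polynomial $(\operatorname{Re}\langle x,\zeta\rangle)^4$ is a combination of monomials in $x$ of bidegrees $(s,4-s)$.
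Such a monomial depends on $c$ through the factor $e((s-2)c/3)$, whose average is zero unless $s=2$.
Its mean at $u$ is also zero unless $s=2$.
When $s=2$, the scalar phase in the definition of $x$ cancels, and Lemma~\ref{lem.chirp} applies.
This gives \eqref{eq.goal}.

\textbf{Case II:} $d=2n+1$.
Take $K=\{n+1,\ldots,2n\}$ and $M=4d$, and define
\[
x(a,b):=d^{-1/2}\big(1,\sqrt2\,z(a,b)\big).
\]
Since $\{0\}\cup K\cup(-K)$ is a complete system of residues modulo $d$, the real inner product between $x(a,b)$ and $x(a+4t,b)$ is
\[
\frac1d\bigg(1+2\sum_{k\in K}\cos\frac{2\pi tk}{d}\bigg)
=\frac1d\sum_{k=0}^{d-1}e(tk/d).
\]
Fixing $b$ and the residue of $a$ modulo $4$ thus determines an orthonormal basis, for a total of $4p$.

To obtain \eqref{eq.goal}, it suffices to show that $z$ and $u$ have the same moments of degree at most $4$.
By Lemma~\ref{lem.chirp} and conjugation, we need only show that a monomial in $z$ of bidegree $(s,t)$ has mean zero when $s>t$ and $s+t\leq4$.
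This monomial depends on $a$ through $e(aS/(4d))$, where $S$ is a sum of $s$ members of $K$ minus a sum of $t$ members of $K$.
Every member of $K$ lies strictly between $d/2$ and $d$, and so $S<4d$.
Furthermore, either $t=0$, or else $t=1$ and $s\geq2$, and in both situations $S>0$.
Hence $4d$ does not divide $S$, and the average over $a$ vanishes.

It remains to correct the right-hand side of \eqref{eq.goal}.
Since $u$ is symmetric, multiplying $\eta$ by an independent uniform sign leaves this expectation unchanged.
The variable $\sqrt2\operatorname{Re}(\overline{u}_k\zeta_k)$ has variance $|\zeta_k|^2$ and fourth moment $\frac32|\zeta_k|^4$.
By Lemma~\ref{lem.fourth}, the expectation equals
\[
3-2\eta^4-\frac32\sum_{k\in K}|\zeta_k|^4.
\]
Let $\{\delta_k\}_{k\in K}$ denote the standard basis for $\mathbb{C}^K$, and consider the real orthonormal bases
\[
E:=\{\delta_k,\,e(\tfrac14)\delta_k\}_{k\in K},
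\qquad
E':=\{e(\tfrac18)\delta_k,\,e(\tfrac38)\delta_k\}_{k\in K},
\]
with the vector $(1,0)$ adjoined to both when $d$ is odd.
The identity $\sum_{t=0}^3\cos^4(\theta-\frac{\pi t}{4})=\frac32$ gives $\Phi_E(\xi)+\Phi_{E'}(\xi)=2\eta^4+\frac32\sum_k|\zeta_k|^4$.
Therefore,
\begin{equation}
\label{eq.R}
\frac{d}{|\mathcal{B}|}\sum_{B\in\mathcal{B}}\Phi_B(\xi)
=3-\Phi_E(\xi)-\Phi_{E'}(\xi),
\end{equation}
and so $\mathcal{B}$, $E$, and $E'$ together form a resolvable design.
\end{proof}

The freedom to choose $p$ lets us dispense with weights, provided that bases may be repeated.

\begin{corollary}
For each $\mathbb{F}\in\{\mathbb{R},\mathbb{C},\mathbb{H}\}$ and every sufficiently large $d$, there is a list of at most $20(2d+1)$ orthonormal bases for $\mathbb{F}^d$ that forms a projective $2$-design with equal weights.
\end{corollary}

\begin{proof}
Every large odd integer $N$ is a sum of three primes, each of size $(\frac13+o(1))N$~\cite{Haselgrove:51}.
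Hence for large $D$, the integer $5D$ is a sum of three or four primes that are all at least $D$.
(If $D$ is even, first subtract a prime between $D$ and $1.1D$.)
Take $D=d$ for $\mathbb{F}\in\{\mathbb{R},\mathbb{C}\}$ and $D=2d$ for $\mathbb{F}=\mathbb{H}$, and concatenate the families $\mathcal{B}$ that correspond to these primes.
The right-hand sides of \eqref{eq.C}, \eqref{eq.H}, and \eqref{eq.R} do not depend on $p$, so these identities also hold for the concatenated family.

Over $\mathbb{C}$, this family has $10d$ members, and we append $10$ copies of $E$.
Over $\mathbb{H}$, it has $40d$ members, and we append $20$ copies of $E$.
Over $\mathbb{R}$, it has $15d$ or $20d$ members, and we respectively append $15$ or $20$ copies of each of $E$ and $E'$.
In every case, the sum of $\Phi_B$ over the resulting list is constant on the sphere.
\end{proof}

\section{The combinatorial setting}

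Let $J_v$ denote the $v\times v$ all-ones matrix.
A partition of $v$ points into two halves can be encoded as a sign vector with sum zero.
A list of $r$ such partitions forms a resolvable $2$-design precisely when the $v\times r$ matrix $X$ with these columns satisfies
\begin{equation}
\label{eq.gram}
XX^\top=c\,(vI_v-J_v),
\qquad
r=c\,(v-1),
\end{equation}
for some positive integer $c$, which we call the \textbf{multiplicity}.
Conversely, \eqref{eq.gram} implies $\|X^\top\mathbf{1}\|^2=0$, so any sign matrix that satisfies it automatically has columns with sum zero.
Appending $c$ all-ones columns to $X$ gives $v$ orthogonal sign vectors of length $cv$, and so $4$ divides $cv$.
The least conceivable multiplicity is therefore $1$ when $v\equiv0\bmod4$ and $2$ when $v\equiv2\bmod4$.
We achieve four times this value.

\begin{theorem}
\label{thm.hadamard}
For every sufficiently large even $v$, there is a sign matrix $X$ satisfying \eqref{eq.gram} with
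\[
c=\left\{\begin{array}{ll}
4&\text{if }v\equiv0\bmod4\\
8&\text{if }v\equiv2\bmod4.
\end{array}\right.
\]
\end{theorem}

A Hadamard matrix of order $4n$ is equivalent to a $2$-$(4n-1,2n-1,n-1)$ design.
Theorem~\ref{thm.hadamard} yields a design with the same number of points, the same block size, and four times as many blocks.

\begin{corollary}
For every sufficiently large $n$, there is a $2$-$(4n-1,2n-1,4(n-1))$ design.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm.hadamard} with $v=4n$, negate columns of $X$ so that its last row is all ones, and delete that row.
Each column of the resulting matrix has exactly $2n-1$ positive entries, whose positions we take as a block.
Each row has length $4(4n-1)$ and sum $-4$, and distinct rows have inner product $-4$.
The number of columns in which two given rows are both positive is then $\frac14(4(4n-1)-4-4-4)=4(n-1)$.
\end{proof}

To prove Theorem~\ref{thm.hadamard}, we express $vI_v-J_v$ as a telescoping sum with one term for each prime-power factor of $v$.
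Each odd factor is handled by a Paley matrix, whose zero diagonal we fill with a sign vector borrowed from the previous term.
Different blocks are made orthogonal by means of partial Hadamard matrices.
Let $R(\ell)$ denote the largest number of pairwise orthogonal sign vectors of length $\ell$.
We rely on two known results:

\begin{proposition}\
\label{prop.known}
\begin{itemize}
\item[(a)]
{\normalfont(Seberry~\cite{Seberry:76})}
For each odd $w$, there is a Hadamard matrix of order $2^tw$ for every sufficiently large $t$.
\item[(b)]
{\normalfont(Theorem~1 in Young~\cite{Young:26})}
There is an absolute constant $C$ such that $R(\ell)\geq\ell-C\ell^{3/4}$ for every positive multiple $\ell$ of $4$.
\end{itemize}
\end{proposition}

For $v\equiv2\bmod4$, the earlier estimate $R(\ell)\geq(\frac12-o(1))\ell$ from Theorem~A in~\cite{deLauneyL:10} would suffice in place of (b).
The filling step is the content of the following lemma.

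\begin{lemma}
\label{lem.fill}
Given an odd prime power $q$ and a sign vector $y\in\mathbb{R}^s$, there is a list $Z$ of $2q$ sign vectors in $\mathbb{R}^{qs}$ such that
\[
\sum_{z\in Z}zz^\top
=2\,(qI_q-J_q)\otimes J_s+2\,I_q\otimes yy^\top.
\]
\end{lemma}

\begin{proof}
Let $\chi$ denote the quadratic character of $\mathbb{F}_q$, with $\chi(0)=0$.
The Paley matrix $Q=[\chi(g-h)]_{g,h\in\mathbb{F}_q}$ has zeros on the diagonal and signs elsewhere, and it satisfies $QQ^\top=qI_q-J_q$~\cite{Paley:33}.
With $\{\delta_h\}_{h\in\mathbb{F}_q}$ denoting the standard basis, let $Z$ consist of the vectors
\[
Q\delta_h\otimes\mathbf{1}_s\pm\delta_h\otimes y,
\qquad
h\in\mathbb{F}_q.
\]
The two summands have complementary supports, so these are sign vectors.
In the sum of outer products, the cross terms cancel between the two choices of sign.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.hadamard}]
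By Proposition~\ref{prop.known}(b), there is a constant $N$ such that
\begin{equation}
\label{eq.partial}
R(\ell)\geq n
\qquad
\text{whenever}
\qquad
n\geq N,
\quad
\ell\geq\tfrac65n,
\quad
4\mid\ell.
\end{equation}
Put $\kappa:=2$ if $4$ divides $v$ and $\kappa:=1$ otherwise, so that $c=8/\kappa$.
Factor
\[
v=\kappa\,q_0q_1\cdots q_t,
\]
where $q_0\geq2$ is a power of $2$ and $q_1<\cdots<q_t$ are powers of distinct odd primes.

\textbf{Case I:} $t=0$ or $q_t<N$.
The odd part of $v$ then takes one of finitely many values.
Since $v$ is large, Proposition~\ref{prop.known}(a) provides a Hadamard matrix of order $v$.
Negate rows so that its first column is all ones, delete that column, and let $X$ consist of $c$ copies of the result.

\textbf{Case II:} $t\geq1$ and $q_t\geq N$.
For $-1\leq j\leq t$, put $v_j:=q_0\cdots q_j$ and $n_j:=v/v_j$.
In particular, $v_{-1}=1$, $n_{-1}=v$, and $n_t=\kappa$.
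For $0\leq j\leq t$, define the $v\times v$ matrix
\[
G_j
:=n_j\,I_{n_j}\otimes(q_jI_{q_j}-J_{q_j})\otimes J_{v_{j-1}}
=n_{j-1}\,I_{n_{j-1}}\otimes J_{v_{j-1}}-n_j\,I_{n_j}\otimes J_{v_j}.
\]
The second expression telescopes:
\begin{equation}
\label{eq.telescope}
\sum_{j=0}^tG_j=vI_v-\kappa\,I_\kappa\otimes J_{v_t}.
\end{equation}

Next, we define a list $Z_j$ of sign vectors in $\mathbb{R}^{v_j}$ for each $0\leq j\leq t$.
Let $Z_0$ consist of the nonconstant columns of the Sylvester Hadamard matrix of order $q_0$, so that $\sum_{z\in Z_0}zz^\top=q_0I_{q_0}-J_{q_0}$.
For $j\geq1$, single out one member $y_{j-1}$ of $Z_{j-1}$, and let $Z_j$ be the list that Lemma~\ref{lem.fill} produces from $q_j$ and $y_{j-1}$.
Then
\begin{align}
\label{eq.level0}
\sum_{z\in Z_0}cn_0\,I_{n_0}\otimes zz^\top
&=cG_0,\\
\label{eq.levelj}
\sum_{z\in Z_j}\frac{cn_j}{2}\,I_{n_j}\otimes zz^\top
&=cG_j+cn_j\,I_{n_{j-1}}\otimes y_{j-1}y_{j-1}^\top,
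\qquad
1\leq j\leq t.
\end{align}
The last term of \eqref{eq.levelj} is a multiple of a summand from the previous level, so we can cancel it by lowering that summand's coefficient.
Accordingly, assign to each member $z$ of $Z_j$ the length $\ell(z):=cn_0$ if $j=0$ and $\ell(z):=cn_j/2$ if $j\geq1$, except that for $j<t$, we subtract $cn_{j+1}$ from the length of the distinguished member $y_j$.
Adding \eqref{eq.level0} and \eqref{eq.levelj} and then applying \eqref{eq.telescope} gives
\begin{equation}
\label{eq.total}
\sum_{j=0}^t\sum_{z\in Z_j}\ell(z)\,I_{n_j}\otimes zz^\top
=c\,\big(vI_v-\kappa\,I_\kappa\otimes J_{v_t}\big).
\end{equation}

We claim that for each $z\in Z_j$, there is an $n_j\times\ell(z)$ sign matrix $P_z$ with orthogonal rows.
Every $n_j$ is a multiple of $\kappa$ and $c\kappa=8$, so every $\ell(z)$ is a multiple of $4$.
If $j=t$, then $\ell(z)=4$ and $n_t\leq2$, and the claim is immediate.
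If $j<t$, then $n_j\geq q_t\geq N$.
Since $c\geq4$, $q_1\geq3$, and $q_{j+1}\geq5$ for $j\geq1$, we have
\[
\ell(z)\geq cn_0\Big(1-\frac1{q_1}\Big)\geq\frac83n_0
\quad\text{if }j=0,
\qquad
\ell(z)\geq cn_j\Big(\frac12-\frac1{q_{j+1}}\Big)\geq\frac65n_j
\quad\text{if }j\geq1.
\]
The claim then follows from \eqref{eq.partial}.

Each $P_z\otimes z$ is a sign matrix with $v$ rows that satisfies
\[
(P_z\otimes z)(P_z\otimes z)^\top=\ell(z)\,I_{n_j}\otimes zz^\top.
\]
Place all of these matrices side by side to form $X_0$.
Then $X_0X_0^\top$ is given by \eqref{eq.total}.
If $\kappa=1$, this is \eqref{eq.gram}, and we take $X=X_0$.
If $\kappa=2$, we obtain $X$ by appending $c$ copies of the column $(1,-1)^\top\otimes\mathbf{1}_{v_t}$.
These columns contribute $c\,(2I_2\otimes J_{v_t}-J_v)$, which combines with \eqref{eq.total} to give \eqref{eq.gram}.
\end{proof}

\end{document}
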